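\documentclass[12pt,leqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathbf F}
\newcommand{\Z}{\mathbf Z}
\newcommand{\ko}{\mathbf k}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\llag}{\langle\!\langle}
\newcommand{\rrag}{\rangle\!\rangle}

\title[Unfaithful subsets and the group algebra]
{Irreducibly unfaithful subsets \\ and the group algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
A group has Property $P(n)$ if any $n$ of its non-trivial elements
act non-trivially in a common irreducible unitary representation.
Caprace and de la Harpe have characterized the countable groups with this property
in terms of their finite abelian normal subgroups.

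We give a short proof of their theorem, valid for groups of any cardinality.
It rests on the products $(1-y_1) \cdots (1-y_n)$ in the complex group algebra,
and uses neither direct integrals nor any form of Gasch\"utz' Theorem.
The same method determines exactly the irreducibly unfaithful subsets of size $n$
in a group with $P(n-1)$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\begin{flushright}
\emph{Je t'aimais inconstant, qu'aurais-je fait fid\`ele ?}\\
(Jean Racine, \emph{Andromaque}, 1667.)
\end{flushright}

\section{Introduction}

\subsection{The obstructions to Property \texorpdfstring{$P(n)$}{P(n)}}

Let $G$ be a group, with identity element $e$.
Representations of $G$ are always unitary, on non-zero Hilbert spaces.
Following \cite{CaHa--20}, call a subset $F$ of $G$ \textbf{irreducibly unfaithful}
when $F \smallsetminus \{e\}$ meets the kernel of every irreducible representation of $G$.
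\textbf{Property} $\mathbf{P(n)}$ is the absence of such subsets with at most $n$ elements.
Properties $P(1)$ and $P(2)$ hold in all groups,
by theorems of Gelfand--Raikov \cite{GeRa--43} and Walter \cite{Walt--74} respectively,
whereas the three involutions of $C_2 \times C_2$ show that $P(3)$ can fail.

The general obstruction is expressed in the language of modules.
By a \textbf{module} we mean a $\Z[G]$-module.
Conjugation turns an abelian normal subgroup $U$ of $G$ into a module,
whose submodules are the normal subgroups of $G$ lying in $U$.
A finite simple module $W$ is annihilated by some prime $p$,
so that it is nothing but a finite simple $\F_p[G]$-module.
By Schur's Lemma and Wedderburn's Theorem,
its endomorphism ring is a finite field $\ko$ of characteristic $p$.
Whenever such a module $W$ is under discussion, we write
$$
q = \vert \ko \vert, \qquad m = \dim_{\ko}(W), \qquad
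\nu(W) = q^m + q^{m-1} + \dots + q + 1 ,
$$
and $W^d$ stands for the direct sum of $d$ copies of $W$.

For countable groups, the following is the main theorem of
Caprace and de la Harpe \cite[Theorem 1.1]{CaHa--20}.

\begin{thm}
\label{thm:main}
For any group $G$ and any integer $n \ge 1$, these two conditions are equivalent.
\begin{enumerate}[label=(\arabic*)]
\item
Property $P(n)$ fails for $G$.
\item
For some prime $p$ and some finite simple $\F_p[G]$-module $W$ with $\nu(W) \le n$,
the group $G$ has a finite elementary abelian normal $p$-subgroup $V$
which is isomorphic to $W^{m+1}$ as a module.
\end{enumerate}
\end{thm}

As an illustration, we recover Walter's theorem,
and we can remove the countability hypothesis from \cite[Corollary 1.2]{CaHa--20}.

\begin{cor}
Property $P(2)$ holds in every group.
Property $P(3)$ fails exactly for the groups with a central subgroup $C_2 \times C_2$.
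\end{cor}

\begin{proof}
We have $\nu(W) \ge 3$, and equality means that $W$ is the trivial module of order $2$.
\end{proof}

A little more work identifies the smallest irreducibly unfaithful subsets.
We write $\llag F \rrag_G$ for the normal closure of $F$ in $G$.

\begin{thm}
\label{thm:structure}
Let $n \ge 1$, let $G$ be any group with $P(n-1)$, and let $F \subset G$ have size $n$.
Then $F$ is irreducibly unfaithful if and only if there are
a finite simple module $W$ and an abelian normal subgroup $V \cong W^{m+1}$ of $G$
such that $F$ consists of one non-trivial element from each simple submodule of $V$.

In that case $\llag F \rrag_G = V$ and $n = \nu(W)$.
\end{thm}

This sharpens \cite[Theorem 4.5]{CaHa--20}, where it is shown for countable $G$
that $n = \nu(W)$ and $\llag F \rrag_G \cong W^{\ell+1}$ for some $\ell \ge m$.
Theorem \ref{thm:structure} plays no role in the proof of Theorem \ref{thm:main}.

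\subsection{Earlier work}

The finite groups with a faithful irreducible representation
were characterized by Akizuki, by Weisner, and by Gasch\"utz \cite{Gasc--54};
the three criteria are compared in \cite[Section 2]{Szec--16}.
Bekka and de la Harpe \cite{BeHa--08} extended Gasch\"utz' Theorem to countable groups.
More recent treatments of the finite case can be found in \cite{Stei--22} and \cite{CaJT--26}.

The only earlier proof of Theorem \ref{thm:main} known to us
is that of \cite[Sections 2--4]{CaHa--20}.
It relies on the theorem of Bekka and de la Harpe,
and on two further arguments with direct integrals, all of which use countability.
It then goes through a reduction to soluble finite normal subgroups,
the structure of the mini-socle, and a study of cyclic modules and their duals.

Here we observe that unfaithfulness is an identity in the group algebra (Lemma \ref{lem:product}).
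Looking at supports, we see that a normal subgroup which is needed for this identity
is finite and lies in the product of the others (Lemma \ref{lem:support}).
This one remark disposes both of infinite normal subgroups and of non-abelian ones,
and what is left is linear algebra over a finite field.
Apart from elementary algebra, the only result we quote is
that a C*-algebra has enough irreducible representations.

Several ingredients have precedents.
The argument with supports is the classical one
for annihilators of augmentation ideals \cite{Conn--63}, \cite[Chapter 3]{Pass--77};
see also \cite{Pass--66}, where kernels of irreducible representations
are studied through the group algebra.
For finite abelian groups, vanishing products are a known way of encoding coverings
\cite{Szeg--07, NaPT--21}.
Section \ref{Section:modules} is a condensed form of known material.
Lemma \ref{lem:isotypical}(i) is \cite[Lemma 3.5]{CaHa--20},
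and Lemma \ref{lem:isotypical}(ii) is what makes
the criteria of Akizuki and Weisner equivalent.
The choice of a maximal submodule in Lemma \ref{lem:cover}
comes from \cite[Lemma 3.6]{CaHa--20};
for the dual problem of covering a module by submodules, see \cite[Section 6]{ChSW--25}.
Passing to minimal normal subgroups, as we do in Section \ref{Section:proofs},
is also a step in \cite{CaHa--20}.
Whatever we use from these sources is proved below.

\section{Unfaithful families of normal subgroups}

\subsection{A criterion in the group algebra}

Let $G$ be any group. We need two standard facts.
\begin{enumerate}[label=(\Alph*)]
\item\label{factA}
\emph{For every non-zero $a \in \C[G]$,
there is an irreducible representation $\pi$ of $G$ with $\pi(a) \ne 0$.}
\item\label{factB}
\emph{If a normal subgroup $N$ of $G$ fixes a non-zero vector
in an irreducible representation $\pi$ of $G$, then $N \le \Ker(\pi)$.}
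\end{enumerate}
Fact \ref{factA} is the usual route to the Gelfand--Raikov Theorem.
The regular representation embeds $\C[G]$ as a dense $*$-subalgebra of a C*-algebra.
Every non-zero element of a C*-algebra has non-zero image
in some irreducible representation \cite[2.7.3]{Dixm--69},
and by density this representation stays irreducible on $G$.
Fact \ref{factB} holds because the $N$-fixed vectors form a closed $G$-invariant subspace.

A finite family $(N_1, \dots, N_n)$ of non-trivial normal subgroups of $G$
is \textbf{unfaithful} if the kernel of each irreducible representation of $G$
contains one of the $N_i$.
The order of the members and their repetitions are irrelevant,
and the empty family is not unfaithful.
An unfaithful family remains so when we \textbf{shrink} a member,
that is, replace it by a non-trivial normal subgroup of $G$ contained in it.

A subset $\{x_1, \dots, x_n\}$ of $G \smallsetminus \{e\}$ is irreducibly unfaithful
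precisely when the family of normal closures $\llag x_i \rrag_G$ is unfaithful.
Since any non-trivial normal subgroup can be shrunk to such a normal closure,
\emph{$P(n)$ fails if and only if there is an unfaithful family of length at most $n$.}

\begin{lem}
\label{lem:product}
A family $(N_1, \dots, N_n)$ of non-trivial normal subgroups of $G$ is unfaithful
if and only if, in $\C[G]$,
$$
(1-y_1)(1-y_2) \cdots (1-y_n) = 0
\qquad \text{for all } y_1 \in N_1, \dots, y_n \in N_n .
$$
\end{lem}

\begin{proof}
If the family is unfaithful, each irreducible representation annihilates one of the factors,
so the product vanishes by \ref{factA}.

If it is not, there is by \ref{factB} an irreducible representation $\pi$
in which no $N_i$ fixes a non-zero vector.
Starting from any vector $\xi \ne 0$, we can therefore choose
$y_n \in N_n$, then $y_{n-1} \in N_{n-1}$, and so on,
so that $\pi(1-y_i) \cdots \pi(1-y_n)\xi \ne 0$ at each step.
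The resulting product is not zero.
\end{proof}

\subsection{Two consequences}

\begin{lem}
\label{lem:support}
Suppose that $(N_1, \dots, N_n)$ is unfaithful and that $(N_2, \dots, N_n)$ is not.
Then $N_1$ is finite and contained in $N_2 \cdots N_n$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:product}, some product $a = (1-y_2) \cdots (1-y_n)$ with $y_i \in N_i$
is non-zero, and $ya = a$ for all $y \in N_1$.
The support $S$ of $a$ is thus a non-empty finite subset of the group $N_2 \cdots N_n$
satisfying $N_1 S = S$. For $s \in S$, we get $N_1 \subset S s^{-1}$.
\end{proof}

A \textbf{character} of a finite abelian group is a homomorphism to $\C^\times$.

\begin{lem}
\label{lem:abelian}
Let $N_1, \dots, N_n$ be non-trivial normal subgroups of $G$
lying in a finite abelian subgroup $U$.
They form an unfaithful family if and only if
every character of $U$ is trivial on one of them.
\end{lem}

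\begin{proof}
The products in Lemma \ref{lem:product} belong to $\C[U]$,
and an element of $\C[U]$ is zero if and only if all characters of $U$ vanish on it.
So the family fails to be unfaithful if and only if
$\prod_i (1 - \chi(y_i)) \ne 0$ for some character $\chi$ and some $y_i \in N_i$.
This says that some $\chi$ is non-trivial on every $N_i$.
\end{proof}

\section{Characters of finite semi-simple modules}
\label{Section:modules}

A module is \textbf{semi-simple} if it is a sum of simple submodules.
Recall that its submodules then have complements,
and that its submodules and quotients are semi-simple.
A finite semi-simple module is the direct sum of its \textbf{isotypical components},
which are of the form $W^d$ for pairwise non-isomorphic simple modules $W$,
and each simple submodule lies in one of these components.

A character of a finite module is \textbf{$G$-faithful}
if its kernel contains no non-zero submodule or, equivalently, no simple submodule.

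\begin{lem}
\label{lem:isotypical}
Let $W$ be a finite simple module and let $d \ge 1$.
\begin{enumerate}[label=(\roman*)]
\item
$W^d$ has exactly $q^{d-1} + \dots + q + 1$ simple submodules.
\item
$W^d$ has a $G$-faithful character if and only if $d \le m$.
\end{enumerate}
\end{lem}

\begin{proof}
(i)
The simple submodules of $W^d$ are isomorphic to $W$.
They are therefore the images $W_\lambda$ of the embeddings
$w \mapsto (\lambda_1 w, \dots, \lambda_d w)$,
for $\lambda \in \ko^d \smallsetminus \{0\}$.
Two embeddings have the same image if and only if they differ by an automorphism of $W$,
that is, by a scalar in $\ko^\times$.
Hence simple submodules correspond bijectively to lines in $\ko^d$.

(ii)
The character group $\widehat W$, written additively,
is a $\ko$-vector space for the rule $(\alpha\chi)(w) = \chi(\alpha w)$.
Its dimension is $m$, because $\vert \widehat W \vert = \vert W \vert$.
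A character of $W^d$ is a $d$-tuple $(\chi_1, \dots, \chi_d)$ of elements of $\widehat W$,
and it is trivial on $W_\lambda$ if and only if $\sum_i \lambda_i \chi_i = 0$.
So it is $G$-faithful if and only if $\chi_1, \dots, \chi_d$ are linearly independent.
\end{proof}

\begin{lem}
\label{lem:cover}
Let $N_1, \dots, N_n$ be non-zero submodules of a finite semi-simple module $U$.
Suppose that every character of $U$ is trivial on one of them.

Then $U$ contains a copy of $W^{m+1}$, for some finite simple module $W$ with $\nu(W) \le n$.
\end{lem}

\begin{proof}
Let $K$ be maximal among the submodules of $U$ which contain no $N_i$.
The image $\overline{N_i}$ of $N_i$ in $U/K$ is non-zero for each $i$.
If $L/K$ is a simple submodule of $U/K$, then $L$ contains some $N_i$ by maximality,
whence $L/K = \overline{N_i}$.
Thus $U/K$ has at most $n$ simple submodules.

Every character of $U/K$ is trivial on some $\overline{N_i}$, so none is $G$-faithful.
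It follows that some isotypical component $W^d$ of $U/K$ has no $G$-faithful character,
since a product of $G$-faithful characters of the components
would be non-trivial on every simple submodule.
Lemma \ref{lem:isotypical} gives $d \ge m+1$,
and then $\nu(W) \le q^{d-1} + \dots + q + 1 \le n$.
Finally, $U/K$ embeds in $U$ as a complement of $K$.
\end{proof}

\section{On unfaithful families of least length}
\label{Section:proofs}

\subsection{Proof of (2) \texorpdfstring{$\Rightarrow$}{=>} (1) in Theorem \ref{thm:main}}
\label{subsec:easy}

By Lemma \ref{lem:isotypical}, an abelian normal subgroup $V \cong W^{m+1}$
has $\nu(W)$ simple submodules, and each of its characters is trivial on one of them.
By Lemma \ref{lem:abelian}, these submodules form an unfaithful family.
Hence $P(n)$ fails for $n \ge \nu(W)$.
\qed

\subsection{Proof of (1) \texorpdfstring{$\Rightarrow$}{=>} (2) in Theorem \ref{thm:main}}
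\label{subsec:hard}

Let $(N_1, \dots, N_r)$ be an unfaithful family of least length, so that $r \le n$.
Each $N_i$ is finite by Lemma \ref{lem:support},
and can therefore be shrunk to a minimal normal subgroup $M_i$ of $G$.
The family $(M_1, \dots, M_r)$ is again unfaithful of least length.

In particular its members are distinct,
so that $[M_i, M_j] \le M_i \cap M_j = \{e\}$ for $i \ne j$.
Each $M_i$ is thus centralized by the product of the other members.
It is contained in that product by Lemma \ref{lem:support}, so it is abelian.
Hence
$$
U = M_1 \cdots M_r
$$
is a finite abelian normal subgroup of $G$.
As a module it is semi-simple, being the sum of the simple submodules $M_i$.
By Lemma \ref{lem:abelian}, every character of $U$ is trivial on some $M_i$.
Lemma \ref{lem:cover} now provides a submodule $V \cong W^{m+1}$ of $U$
with $\nu(W) \le r \le n$, as required.
\qed

\subsection{Proof of Theorem \ref{thm:structure}}

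If $F$ is as described in the statement,
the normal closures of its elements are the simple submodules of $V$.
By Subsection \ref{subsec:easy}, the set $F$ is irreducibly unfaithful and $n = \nu(W)$;
clearly $\llag F \rrag_G = V$.

Conversely, let $F = \{x_1, \dots, x_n\}$ be irreducibly unfaithful.
Since $G$ has $P(n-1)$, we have $e \notin F$,
and the groups $N_i = \llag x_i \rrag_G$ form an unfaithful family of least length.
Let $M_i \le N_i$ and $V \le U$ be as in Subsection \ref{subsec:hard}.
We write $U$ additively, and set $\mathcal M = \{M_1, \dots, M_n\}$.
The next two claims are a module version of the equality case
in the Bose--Burton Theorem on finite projective spaces \cite{BoBu--66}.

\vskip.2cm

We claim first that \emph{for $i \ne j$, every simple submodule $C$ of $M_i + M_j$
belongs to $\mathcal M$.}
Suppose that $C \notin \mathcal M$,
and let $\rho \colon U \to U$ be a projection of modules with kernel $C$.
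All the submodules $\rho(M_l)$ are non-zero,
and $\rho(M_i) = \rho(M_j)$ because $(M_i + M_j)/C$ is simple.
For any character $\chi$ of $U$, the character $\chi \circ \rho$ is trivial on some $M_l$,
so that $\chi$ is trivial on $\rho(M_l)$.
By Lemma \ref{lem:abelian}, the $\rho(M_l)$ form an unfaithful family.
It has fewer than $n$ distinct members, a contradiction.

\vskip.2cm

We claim next that \emph{every simple submodule $C$ of $U$ belongs to $\mathcal M$.}
Set $U_t = M_1 + \dots + M_t$ and $U_0 = \{0\}$.
We use induction on the least $t$ such that $C \le U_t$,
and we may assume that $C \ne M_t$.
Let $D = (C + M_t) \cap U_{t-1}$.
By the modular law, $D + M_t = C + M_t$, and this module has length $2$.
Hence $D \ne \{0\}$; moreover $D \ne C + M_t$, since $C \not\le U_{t-1}$.
So $D$ is simple, and $D \in \mathcal M$ by induction.
As $C \le D + M_t$, the first claim gives $C \in \mathcal M$.

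\vskip.2cm

The simple submodules of $V$ form an unfaithful family by Subsection \ref{subsec:easy},
and they belong to $\mathcal M$.
Since no unfaithful family is shorter than $n$, they are exactly $M_1, \dots, M_n$.

It remains to see that $N_i = M_i$, for then $x_i \in M_i$.
By symmetry, take $i = 1$.
The family $(N_1, M_2, \dots, M_n)$ is obtained from $(N_1, \dots, N_n)$ by shrinking,
so it is unfaithful, and $N_1 \le U$ by Lemma \ref{lem:support}.
If $N_1 \ne M_1$, the semi-simple module $N_1$ has another simple submodule,
which is $M_j$ for some $j \ge 2$ by the second claim.
Shrinking $N_1$ to $M_j$ then shows that $(M_2, \dots, M_n)$ is unfaithful,
contrary to $P(n-1)$.
\qed

\end{document}
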